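\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dAP}{$d$-\textsc{dimAP}\xspace}
\newcommand{\dAPplus}{$d$-\textsc{dimAP}+\xspace}

\title{Tight exponents for minimum $d$-dimensional arrangement\\ with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem \dAPplus, the vertices of an edge-weighted $n$-vertex graph are to be placed at distinct points of the $d$-dimensional lattice so as to minimize the total weighted edge length, and the positions of $k$ of the vertices are prescribed. Gupta and Sidiropoulos gave an $O(k^{1/d}\log n)$-approximation when the target is $\Z^d$, and an $O(k\log^2 n)$-approximation when it is a grid with $n$ points. Their hardness results rule out the factors $k^{1/(2d)-\eps}$ and $k^{1/d-\eps}$, respectively.

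We close both gaps. For the target $\Z^d$ we give an $O(k^{1/(2d)}+\log n)$-approximation for every fixed $d\ge2$, and we also attain the optimal exponent for $d=1$. For the grid we give an $O(k^{1/d}+\log n)$-approximation for every fixed $d\ge1$. In the plane the two ratios are $O(k^{1/4}+\log n)$ and $O(k^{1/2}+\log n)$, where $O(\log n)$ is the best ratio known even without prescribed positions.

For the grid we also determine the effect of the number of movable vertices. Whenever $k$ and $n-k$ are polynomially related, the best achievable ratio is $k^{1/(2d)}+k^{1/d}/(n-k)^{1/(d+1)}$ up to polylogarithmic factors, assuming the randomized Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

The Minimum $d$-Dimensional Arrangement Problem (\dAP) is a basic model of placement in chip design. Given a graph $G=(V,E)$ on $n$ vertices with weights $w_e\ge0$, it asks for an injection $f$ of $V$ into the $d$-dimensional lattice that minimizes
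\[
\sum_{uv\in E} w_{uv}\,\|f(u)-f(v)\| .
\]
On a chip, some positions are decided in advance. Following a question of Vygen, Gupta and Sidiropoulos \cite{GS} studied the problem \dAPplus, whose input also contains a set $T\subset V$ of $k$ \emph{terminals} and an injection $f_0$ of $T$ into the lattice, and in which $f$ must agree with $f_0$ on $T$.

We write $m=n-k$ and assume $k,m\ge1$. The dimension $d$ is fixed, and hidden constants depend only on $d$. The choice of norm then affects only these constants, and we take $\|\cdot\|$ to be the $\ell_1$ norm. Logarithms are binary. Our algorithms are randomized, and their guarantees hold in expectation.

\subsection{Previous work on \dAP}
Hansen \cite{Hansen} approximated \dAP within $O(\log^2 n)$ by recursive balanced cuts. Even, Naor, Rao and Schieber \cite{ENRS} reached $O(\log n\log\log n)$ using spreading metrics. Rotter and Vygen \cite{RV} improved this to $O(\log n)$ by means of the tree embedding of \cite{FRT}, and we know of no better bound for $d\ge2$. For $d=1$ the ratio $O(\sqrt{\log n}\log\log n)$ is known \cite{CHKR,FL}.

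\subsection{The bounded and the unbounded case}
In \emph{unbounded} \dAPplus the target is $\Z^d$. In \emph{bounded} \dAPplus it is the grid $\{0,\dots,N-1\}^d$, where $n=N^d$. Gupta and Sidiropoulos \cite{GS} obtained the ratios $O(k^{1/d}\log n)$ and $O(k\log^2n)$ for these two problems, and proved that the ratios $k^{1/(2d)-\eps}$ and $k^{1/d-\eps}$ are NP-hard to achieve. They also asked for a guarantee in the bounded case that improves with the dimension. To our knowledge, none of these bounds has been improved since.

\subsection{Our results}
We show that the two hardness exponents are the true ones. Let $\rho=\log n$ if $d\ge2$, and $\rho=1+\sqrt{\log n}\log\log n$ if $d=1$.

\begin{theorem}\label{thm:unbounded}
For every fixed $d\ge2$, unbounded \dAPplus has a polynomial-time $O(k^{1/(2d)}+\log n)$-approximation. For $d=1$ it has a polynomial-time $O(\sqrt{k\rho}+\rho)$-approximation.
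\end{theorem}

\begin{theorem}\label{thm:bounded}
For every fixed $d\ge1$, bounded \dAPplus has a polynomial-time $O(k^{1/d}+\rho)$-approximation. It also has a polynomial-time $O(\Phi\cdot\rho)$-approximation, where
\[
\Phi=k^{1/(2d)}+\frac{k^{1/d}}{m^{1/(d+1)}} .
\]
\end{theorem}

The table compares these ratios with those of \cite{GS}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|}
\hline
\textbf{Problem} & \textbf{Ratio in \cite{GS}} & \textbf{New ratio} & \textbf{Hardness in \cite{GS}}\\
\hline\hline
Unbounded, $d\ge2$ & $O(k^{1/d}\log n)$ & $O(k^{1/(2d)}+\log n)$ & $k^{1/(2d)-\eps}$\\
\hline
Unbounded, $d=1$ & $O(k\log n)$ & $O(\sqrt{k\rho}+\rho)$ & $k^{1/2-\eps}$\\
\hline
Bounded, $d\ge1$ & $O(k\log^2 n)$ & $O(k^{1/d}+\rho)$ & $k^{1/d-\eps}$\\
\hline
\end{tabular}
\end{center}

By the second part of Theorem~\ref{thm:bounded}, the bounded problem has the same exponent as the unbounded one as soon as $m\ge k^{(d+1)/(2d)}$. In the plane this threshold is $k^{3/4}$. We prove that $\Phi$ is the right answer on both sides of it.

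\begin{theorem}\label{thm:hard}
Fix $d\ge1$, a rational $\gamma>0$, and $\eps>0$. On instances with $m=\Theta(k^\gamma)$, bounded \dAPplus is NP-hard to approximate within $\Phi/k^{\eps}$. Under the Exponential Time Hypothesis (ETH) there is a constant $C=C(d,\gamma)$ such that no polynomial-time algorithm achieves the ratio $\Phi/\log^Ck$ on these instances, or the ratio $k^{1/(2d)}/\log^Ck$ for unbounded \dAPplus.
\end{theorem}

As usual, the lower bounds extend to randomized algorithms under the randomized forms of the hypotheses. What we leave open concerns logarithmic factors only. In particular, we do not obtain the additive bounds $O(\sqrt k+\log n)$ for the unbounded problem with $d=1$, or $O(\Phi+\log n)$ for the bounded problem.

\subsection{Our techniques}
The spreading LP used in \cite{GS} cannot give Theorem~\ref{thm:unbounded}, because it does not detect that a region is full. Let the terminals fill a square, and attach a single non-terminal to the central one. The LP can give that edge constant length, while every arrangement gives it length $\Omega(\sqrt k)$. We use instead an LP with assignment variables, as in metric labeling \cite{KT}, in which each lattice point has capacity one.

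\paragraph{Making room by eviction.}
Sampling a matching from the LP gives a legal placement, but it scatters vertices that should be close together. We therefore form clusters, at a scale $s$ proportional to the distance from the terminals. This idea comes from $0$-extension and Lipschitz extension \cite{CKR,LN}. Only $O(ks^d)$ vertices have scale at most $s$, so a cluster can always find room within distance $O(sk^{1/d})$. We \emph{evict} each cluster to this distance with a small probability $\eta$, and otherwise keep it within distance $O(sk^{1/(2d)})$ of its sampled position. Eviction costs a factor $\eta k^{1/d}$, and it frees an $\Omega(\eta)$ fraction of every large region, at all scales at once. This slack absorbs the error of a Beck--Fiala rounding \cite{BF} that assigns whole clusters to regions.

\paragraph{Filling the regions.}
As in \cite{GS}, we fill regions from small to large, laying vertices along a space-filling curve with a random cyclic shift. By concavity, a free set of density $\eta$ stretches edges by only $O(\eta^{-1/d})$, whereas the corresponding bound in \cite{GS} is $O(1/\eta)$. These ideas already give the optimal exponents.

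\paragraph{Separating $k$ from $\log n$.}
In the unbounded case the stretch $\eta^{-1/d}$ would multiply the factor $\log n$ lost in ordering a cluster. We show that the stretch affects only the $O(\log k)$ coarsest levels of the ordering, and on those levels we use balanced cuts, which lose only $O(\sqrt{\log n})$ each. A second, shorter eviction pays for the number of levels.

\paragraph{Inapproximability.}
We start from the reduction of \cite{GS}, which encodes $3$-Partition by holes in a region full of terminals. We add movable vertices that can make room for the items, but only at a price. Balancing this price against the cost of splitting an item gives the exponent $1/(d+1)$.

\subsection{Organization}
Section~\ref{sec:scheme} presents the LP and the rounding scheme shared by all our algorithms. Sections~\ref{sec:bounded} and~\ref{sec:unbounded} apply it to the bounded and the unbounded problem. Theorem~\ref{thm:hard} is proved in Appendix~\ref{sec:hard}.

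\section{A rounding scheme for \dAPplus}\label{sec:scheme}

Fix an optimal solution $f^*$, of cost $\OPT$. For $U\subseteq V$, let $E(U)$ be the set of edges inside $U$, and let $\OPT(U)$ be their cost under $f^*$. We use two known tools. The first is due to Rotter and Vygen \cite{RV}, and to \cite{CHKR,FL} for the better bound when $d=1$.

\begin{lemma}[\cite{RV,CHKR,FL}]\label{lem:order}
Given an edge-weighted graph on a set $U$, one can compute in polynomial time a bijection $q:U\to\{1,\dots,|U|\}$ such that $\sum_{uv}w_{uv}|q(u)-q(v)|^{1/d}$ is at most $O(\log|U|)$ times the cost of any injection $U\to\Z^d$. If $d=1$ and $|U|\le n$, the factor can be taken to be $O(\rho)$.
\end{lemma}

\begin{lemma}[Space-filling curve; see \cite{ENRS,RV}]\label{lem:curve}
For every $N$ there is a bijection $h:\{0,\dots,N^d-1\}\to\{0,\dots,N-1\}^d$ with $\|h(i)-h(j)\|=O(|i-j|^{1/d})$. Both $h$ and $h^{-1}$ can be evaluated in time polynomial in $N$, and in time polynomial in $\log N$ if $N$ is a power of two.
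\end{lemma}
\begin{proof}
For a power of two this is the Hilbert curve. Otherwise let $N'$ be the power of two in $(N,2N)$, and apply $x\mapsto\lfloor xN'/N\rfloor$ to every coordinate. This map contracts no distance, and its image meets every aligned block of side $2$. Hence consecutive image points are $O(1)$ steps apart on the Hilbert curve of the larger grid, and we can use the induced order.
\end{proof}

\subsection{The linear program}
We first find a set $P$ of polynomially many points that contains the image of some optimal solution. In the bounded case $P$ is the grid. In the unbounded case it consists of the points whose $j$-th coordinate, for every $j$, is within $n$ of the $j$-th coordinate of some terminal. Thus $|P|\le(k(2n+1))^d$.

To see that this suffices, take an optimal solution and split the values used by its $j$-th coordinate into maximal runs of consecutive integers. If a run contains no terminal, translate its vertices together along the $j$-th axis. Until the run touches another one, the map remains injective and the cost is an affine function of the translation. Moving an outermost run inward lengthens no edge. So we can merge two runs without increasing the cost. We repeat this, for each $j$, until every run contains a terminal.

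The LP has a variable $x_{vp}\ge0$ for each $v\in V$ and $p\in P$, and a variable $\ell_{uv}$ for each edge. With the abbreviations
\[
b_v=\sum_{p}x_{vp}\,p,\qquad \delta_{vt}=\sum_p x_{vp}\,\|p-f_0(t)\|\quad(t\in T),
\]
it reads
\begin{align*}
\min\ \sum_{uv\in E}w_{uv}\,\ell_{uv}&\\
\textstyle\sum_p x_{vp}=1,\quad \sum_v x_{vp}&\le1,\quad x_{t,f_0(t)}=1 &&\forall v\in V,\ p\in P,\ t\in T,\\
\ell_{uv}&\ge\max\{1,\ \|b_u-b_v\|,\ |\delta_{ut}-\delta_{vt}|\} &&\forall uv\in E,\ t\in T.
\end{align*}
Every arrangement $f$ inside $P$ gives a feasible solution with $\ell_{uv}=\|f(u)-f(v)\|$. Fix an optimal LP solution, of value $Z\le\OPT$, and put $a_v=1+\min_{t}\delta_{vt}$. Then $|a_u-a_v|\le\ell_{uv}$ for every edge. By convexity $\|b_v-f_0(t)\|\le\delta_{vt}$, so the triangle inequality gives
\begin{equation}\label{eq:spread}
\sum_p x_{vp}\,\|p-b_v\|\le 2a_v .
\end{equation}

\subsection{Rounding}
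Let $\kappa=5\cdot30^d$. Let $\beta$ be the least power of two that exceeds a sufficiently large constant $\beta_0(d)$ and satisfies $\beta^{24}\ge2\kappa k$. Put
\[
B=\beta^{12}=\Theta(\sqrt k).
\]
The number $\beta$ itself is needed only in Section~\ref{sec:unbounded}.

\paragraph{Step 1: Clustering.}
Pick $\xi\in[1,2)$ uniformly. The \emph{scale} $s_v$ of a non-terminal $v$ is the least power of two that is at least $\xi a_v$, so $a_v\le s_v<4a_v$. For each scale $s$, tile $\mathbb{R}^d$ by a uniformly shifted grid of half-open cubes of side $s$. The non-terminals of scale $s$ whose points $b_v$ lie in the same cube form a \emph{cluster}. The \emph{class} of this cluster, and of its vertices, is $\sigma=s^d$. Terminals have class $1$ and belong to no cluster. An edge is \emph{cut} unless both of its ends lie in one cluster.

\begin{lemma}\label{lem:cluster}
\textup{(a)} There are at most $3^dk$ clusters of class $\sigma$, and each has at most $\kappa\sigma$ vertices.

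\textup{(b)} For every $y>0$, at most $B^2y/2$ vertices have class at most $y$.

\textup{(c)} $\Ex\big[\sum_{uv\ \mathrm{cut}}w_{uv}(a_u+a_v)\big]=O(Z)$.
\end{lemma}
\begin{proof}
The cube of a cluster of scale $s$ contains a point within distance $s$ of a terminal, so there are at most $3^dk$ such cubes. By \eqref{eq:spread} and Markov's inequality, each member of the cluster has at least half of its LP mass in the concentric cube of side $9s$. That cube has at most $(10s)^d$ lattice points, so the cluster has at most $2\cdot10^d\sigma$ vertices. This proves (a). For $y\ge1$, summing over the classes gives at most $k+4\cdot30^dky\le\kappa ky\le B^2y/2$ vertices. For $y<1$ there are none. This proves (b).

For (c), let $a_u\ge a_v$. It is enough to show that $uv$ is cut with probability $O(\ell_{uv}/a_u)$. This is trivial if $a_u\le2\ell_{uv}$, which holds whenever an end is a terminal, since terminals have $a_t=1$. Otherwise $a_v\ge a_u/2$. The scales differ only if a power of two lies in $[\xi a_v,\xi a_u)$, which has probability $O((a_u-a_v)/a_u)$. Given a common scale $s\ge a_u$, the cubes differ with probability at most $\|b_u-b_v\|/s$.
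\end{proof}

\paragraph{Step 2: A tentative placement.}
The vector $x$ is a fractional bipartite matching that saturates $V$. By decomposing it into matchings we sample, independently of Step~1, an injection $g:V\to P$ with $\Pr[g(v)=p]=x_{vp}$. It extends $f_0$, and $\Ex\|g(v)-b_v\|\le2a_v$.

\paragraph{Step 3: Cells.}
In the unbounded case, translate the instance so that $P\subseteq\{0,\dots,N-1\}^d$, where $N$ is a power of two of polynomial bit length with $N^d\ge2B^2\sigma$ for every class $\sigma$ that occurs. In the bounded case, assume for now that $n\ge2B^2$. Smaller grids are treated in Section~\ref{sec:small}. In both cases put $\nu=N^d$, and use Lemma~\ref{lem:curve} to identify the grid with the interval $[0,\nu)$ of integers.

For each power of two $R$ with $B^2\le R\le\nu/2$, cut this interval at the multiples of $R$ that lie in $[R,\nu-R]$. The pieces are the \emph{$R$-cells}, and their sizes lie in $[R,2R)$. We call these cells \emph{proper}. For $R>\nu/2$ the only $R$-cell is the whole interval, called the \emph{root}. The cells form a laminar family, and an $R$-cell has diameter $O(R^{1/d})$ in the grid. We write $c_R(v)$ for the $R$-cell that contains $g(v)$.

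\paragraph{Step 4: Choosing a plan.}
An \emph{option} for a cluster is either a cell, or to \emph{stay}. Staying is allowed only for classes $\sigma\le B$. Suppose that every cluster has taken an option. The \emph{load} of a cell $c$ then counts the terminals and staying vertices $v$ with $g(v)\in c$, together with the vertices of all clusters that took a cell contained in $c$ (including $c$ itself).

A \emph{plan} specifies, for the given clusters and the given $g$, a distribution over options for each cluster. The load under a plan means the expected load. For $\eta\in[32\kappa/B,1/2]$, a plan has \emph{slack} $\eta$ if
\begin{itemize}
\item[(P1)] every proper cell $c$ has load at most $(1-\eta/4)|c|$, and
\item[(P2)] a cluster of class $\sigma$ can take a proper $R$-cell only if $R\ge32\kappa\sigma/\eta$.
\end{itemize}
For $A\ge B^{1/d}$, it has \emph{reach} $A$ if
\begin{itemize}
\item[(P3)] a cluster $I$ of class $\sigma$ draws its option by picking a uniform $v\in I$ and a random power of two $R$ with $\Ex[(R/\sigma)^{1/d}]\le A$, and then either staying or taking a cell contained in $c_R(v)$.
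\end{itemize}
The plans that we use are described in Sections~\ref{sec:bounded} and~\ref{sec:unbounded}.

\paragraph{Step 5: Rounding the plan.}
We draw one option for each cluster using the following lemma. Its proof is the argument of Beck and Fiala \cite{BF}, with unbiased steps.

\begin{lemma}\label{lem:round}
Given a plan with slack $\eta$, one can draw options in polynomial time so that each cluster's option has the planned distribution, and the load of every proper cell $c$ always exceeds its planned load by at most $\eta|c|/8$.
\end{lemma}
\begin{proof}
Let $y_{I,o}$ be the probability that cluster $I$ takes option $o$. For each proper cell $c$, the load of $c$ divided by $|c|$ is an affine function of $y$ with nonnegative coefficients. Sum the coefficients of one variable $y_{I,o}$ over all proper cells. If $o$ is a proper $R$-cell, the sum is at most $2|I|/R$. If $o$ is to stay, it is at most $2|I|/B^2\le2\kappa/B$. If $o$ is the root, it is zero. In each case it is at most $\eta/16$.

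Let $S$ be the set of variables lying strictly between $0$ and $1$, and suppose that $S\ne\emptyset$. Call a cell \emph{active} if its coefficients on $S$ sum to more than $\eta/8$. Fewer than $|S|/2$ cells are active, and at most $|S|/2$ clusters have variables in $S$. So there is a nonzero direction, supported on $S$, that preserves every sum $\sum_oy_{I,o}$ and the load of every active cell. Move forward or backward in this direction until a variable becomes integral, choosing the probabilities so that the expected move is zero. Repeat until $S$ is empty.

The expectation of $y$ is preserved. The load of a cell is constant while the cell is active, and afterwards it changes by at most $\eta|c|/8$ in total.
\end{proof}

\paragraph{Step 6: The final embedding.}
Each cluster $I$ is given an ordering $q_I:I\to\{1,\dots,|I|\}$, computed from the induced graph $G[I]$ in a way specified later. Set $f(v)=g(v)$ for the terminals and the staying vertices. Then process the cells that were taken, in order of increasing size.

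The \emph{group} of a cell $c$ is the list $v_0,v_1,\dots$ obtained by concatenating the ordered clusters that took $c$. Let $p_0<\dots<p_{r-1}$ be the points of $c$ that are still free at its turn. Pick $\tau\in\Z_r$ uniformly and set $f(v_i)=p_{i+\tau}$, with indices modulo $r$.

Only polynomially many cells can have positive load. The free points of a cell are represented by listing the at most $n$ occupied ones. So the scheme runs in polynomial time even if the terminals have large coordinates.

\subsection{Analysis}

\begin{lemma}\label{lem:free}
If the plan has slack $\eta$, then at its turn each cell $c$ has room for its group and has at least $\eta|c|/8$ free points. In particular, $f$ is an injection that extends $f_0$.
\end{lemma}
\begin{proof}
After Step~5 a proper cell $c$ has load at most $(1-\eta/8)|c|$. This load is the size of its group plus the number of its points that are occupied before its turn, and both claims follow. The root is partitioned by the maximal proper cells, so an $\eta/8$ fraction of it is free at its turn. It has room for its group because $\nu\ge n$.
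\end{proof}

\begin{lemma}\label{lem:shift}
Let $c$ have $r$ free points at its turn, and let $u,v$ be $\Delta$ positions apart in its group. Then $\Ex_\tau\|f(u)-f(v)\|=O((\Delta|c|/r)^{1/d})$.
\end{lemma}
\begin{proof}
The two vertices land on $p_i$ and $p_{i+\Delta}$ for a uniform $i\in\Z_r$. Since $\sum_{i\in\Z_r}|p_{i+1}-p_i|\le2|c|$, we have $\Ex|p_{i+\Delta}-p_i|\le2\Delta|c|/r$. Now apply Lemma~\ref{lem:curve} and Jensen's inequality.
\end{proof}

Call an edge \emph{inner} if it lies inside a cluster that took a cell.

\begin{lemma}\label{lem:outer}
If the plan has slack $\eta$ and reach $A$, the expected cost of the edges that are not inner is $O(A)\cdot Z$.
\end{lemma}
\begin{proof}
Condition on the clusters, and let $u$ belong to a cluster of scale $s$. Define $D_u=\|g(u)-b_u\|$ if the cluster stays, and $D_u=\max_{p\in c}\|p-b_u\|$ if it takes the cell $c$. Then $\|f(u)-b_u\|\le D_u$. Given $g$, the quantity $D_u$ depends only on the option of this one cluster. By Lemma~\ref{lem:round}, we may compute its expectation under the plan. With $v$ and $R$ as in (P3),
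\[
D_u\le\|g(u)-b_u\|+O(R^{1/d})+\|g(v)-b_v\|+\|b_v-b_u\| .
\]
Hence $\Ex D_u\le 2s+O(As)+2s+ds=O(Aa_u)$. Terminals satisfy $f(t)=b_t$. A cut edge $uv$ therefore has expected length at most $\ell_{uv}+O(A)(a_u+a_v)$, and by Lemma~\ref{lem:cluster}(c) the cut edges cost $O(A)Z$.

If $uv$ lies in a cluster that is allowed to stay, then $a_u,a_v\le B^{1/d}$. So $\Ex\|g(u)-g(v)\|\le\ell_{uv}+4B^{1/d}\le5A\ell_{uv}$, using $\ell_{uv}\ge1$. This bounds the cost of the edges inside staying clusters.
\end{proof}

\section{An algorithm for bounded \dAPplus}\label{sec:bounded}

\subsection{A plan with one eviction}
The following plan applies to both versions of the problem. Fix $\eta\in[32\kappa/B,1/2]$. A cluster $I$ of class $\sigma$ picks $v\in I$ uniformly. Then, independently of $v$:
\begin{itemize}
\item with probability $\eta$ it is evicted, and takes $c_{\sigma B^2}(v)$;
\item otherwise it stays if $\sigma\le B$, and takes $c_{\sigma B}(v)$ if $\sigma>B$.
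\end{itemize}

\begin{lemma}\label{lem:load}
Under this plan every proper cell $c$ has load at most $(1-\eta/2)|c|$.
\end{lemma}
\begin{proof}
Let $c$ be an $R$-cell. A cluster $I$ has $|I|$ vertices and picks each of them with probability $1/|I|$. So the load of $c$ equals
\begin{equation}\label{eq:load}
\sum_{v:\,g(v)\in c}\pi_v(R),
\end{equation}
where $\pi_v(R)$ is the probability that the cluster of $v$ stays or takes an $R'$-cell with $R'\le R$, and $\pi_v(R)=1$ for terminals. Since $g$ is injective, the sum has at most $|c|$ terms. If the class of $v$ exceeds $R/B^2$, then $\pi_v(R)\le1-\eta$. By Lemma~\ref{lem:cluster}(b) this applies to all but at most $R/2\le|c|/2$ of the terms.
\end{proof}

Thus (P1) holds, and (P2) follows from $\eta\ge32\kappa/B$. The plan has reach $B^{1/d}+\eta B^{2/d}$. Order every cluster by Lemma~\ref{lem:order}. By Lemmas~\ref{lem:free} and~\ref{lem:shift}, the inner edges have expected cost at most
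\[
O(\eta^{-1/d})\sum_I\sum_{uv\in E(I)}w_{uv}|q_I(u)-q_I(v)|^{1/d}
\le O(\eta^{-1/d}\rho)\sum_I\OPT(I).
\]
The clusters are disjoint, so the last sum is at most $\OPT$. Together with Lemma~\ref{lem:outer}, this gives the approximation ratio
\begin{equation}\label{eq:ratio}
O\big(k^{1/(2d)}+\eta\,k^{1/d}+\eta^{-1/d}\rho\big).
\end{equation}

\subsection{Small grids}\label{sec:small}

\begin{lemma}\label{lem:small}
Bounded instances with $n<2B^2$ can be approximated within $O(k^{1/d})$, and also within $O(\Phi\rho)$.
\end{lemma}
\begin{proof}
The grid has diameter $O(B^{2/d})=O(k^{1/d})$, and every edge has length at least $1$ in $f^*$. So any feasible solution attains the first bound.

For the second, perform Steps 1 and 2, and choose a uniformly random set $X$ of $M=\lceil m^{d/(d+1)}\rceil$ non-terminals. Call a vertex \emph{moved} if it lies in $X$ or has class greater than $B$. All other vertices keep their positions under $g$. List the moved vertices according to an ordering of $V$ given by Lemma~\ref{lem:order}, and place them as one group in the whole grid, as in Step~6.

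There are at least $M$ free points. By Lemma~\ref{lem:shift}, the edges with two moved ends cost
\[
O((n/M)^{1/d}\rho)\,\OPT=O(k^{1/d}m^{-1/(d+1)}\rho)\,\OPT
\]
in expectation. The edges with no moved end cost $O(B^{1/d})Z$, as in the last paragraph of the proof of Lemma~\ref{lem:outer}. An edge has an end in $X$ with probability at most $2M/m$, so such edges cost $O(k^{1/d}m^{-1/(d+1)})Z$. Every remaining edge joins a vertex $u$ of class greater than $B$ to a vertex of class at most $B$. It is cut, and its length is $O(B^{2/d})=O(B^{1/d}a_u)$. By Lemma~\ref{lem:cluster}(c) these edges cost $O(B^{1/d})Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $n<2B^2$, use Lemma~\ref{lem:small}. Otherwise use \eqref{eq:ratio}. The choice $\eta=1/2$ gives $O(k^{1/d}+\rho)$. The choice $\eta=\max\{32\kappa/B,\,B^{-1/d}/2\}=\Theta(k^{-1/(2d)})$ gives $O(k^{1/(2d)}\rho)$.
\end{proof}

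\section{An algorithm for unbounded \dAPplus}\label{sec:unbounded}

The bound \eqref{eq:ratio} holds for every unbounded instance, so we already have the ratio $O(k^{1/(2d)}\rho)$. For $d=1$, taking $\eta$ to be the point of $[32\kappa/B,1/2]$ nearest to $\sqrt{\rho/k}$ gives $O(\sqrt{k\rho}+\rho)$. This is the second claim of Theorem~\ref{thm:unbounded}.

From now on let $d\ge2$. We refine the plan and the orderings so that the logarithmic term becomes additive. Recall that $B=\beta^{12}$, and set
\[
\eta=\beta^{-6},\qquad \phi=\beta^{-5}.
\]
Since $\nu$ is a power of two, a proper $R$-cell has exactly $R$ points, and for $R>B^2$ its two halves are cells. By the choice of $N$, no cluster will take the root. A cluster is \emph{large} if its class exceeds $\beta^{16}$. We replace Step~4 by the following three steps.

\paragraph{Step 4a: A plan with two evictions.}
In the plan $\Pi_1$, a cluster $I$ of class $\sigma$ picks $v\in I$ uniformly. Independently of $v$, it follows one of three branches:
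\begin{itemize}
\item with probability $\eta$ it takes $c_{\sigma\beta^{24}}(v)$;
\item with probability $\phi$ if $\sigma\ge\beta^2$, and probability $0$ otherwise, it takes $c_{\sigma\beta^{22}}(v)$;
\item with the remaining probability it follows the \emph{main branch}: it stays if $\sigma\le\beta^{12}$, takes $c_{\sigma\beta^{12}}(v)$ if $\beta^{12}<\sigma\le\beta^{16}$, and takes $c_{\sigma\beta^{8}}(v)$ if it is large.
\end{itemize}
Formula \eqref{eq:load} and the proof of Lemma~\ref{lem:load} apply to $\Pi_1$ without change. Call a proper $R$-cell with $R>B^2$ \emph{crowded} if the loads of its two halves under $\Pi_1$ sum to more than $(1-\phi/2)R$.

\begin{lemma}\label{lem:crowded}
For each $R$, at most $\beta^2$ of the $R$-cells are crowded.
\end{lemma}
\begin{proof}
Call a vertex \emph{low} if its class is at most $R/\beta^{22}$. Any other vertex $v$ has class greater than $\beta^2$, and the second branch shows that $\pi_v(R/2)\le1-\phi$. By \eqref{eq:load}, a crowded $R$-cell contains $g(v)$ for more than $R/2$ low vertices $v$. By Lemma~\ref{lem:cluster}(b) there are at most $\beta^2R/2$ low vertices.
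\end{proof}

\paragraph{Step 4b: Avoiding crowded cells.}
The plan $\Pi_2$ differs from $\Pi_1$ in one respect. If the main branch sends a large cluster to a crowded $R$-cell, the cluster instead takes a uniformly random uncrowded $R$-cell within the same $R\beta^4$-cell. By Lemma~\ref{lem:crowded} there are at least $\beta^4/2$ choices. We run Steps 5 and 6 with $\Pi_2$.

\paragraph{Step 4c: Ordering each cluster.}
Clusters that are not large are ordered by Lemma~\ref{lem:order}. Large clusters are ordered by the next lemma, which is proved in Section~\ref{sec:order}.

\begin{lemma}\label{lem:twolevel}
For any $I\subseteq V$ one can compute in polynomial time an ordering $q$ of $I$ and a partition of $E(I)$ into \emph{short} and \emph{long} edges with the following properties, where $\Delta_{uv}=|q(u)-q(v)|$. Every short edge has $\Delta_{uv}\le|I|/\beta^{64}$, and
\[
\sum_{uv\ \mathrm{short}}w_{uv}\Delta_{uv}^{1/d}=O(\log n)\,\OPT(I),\qquad
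\sum_{uv\ \mathrm{long}}w_{uv}\Delta_{uv}^{1/d}=O(\sqrt{\log n}\,\log\beta)\,\OPT(I).
\]
\end{lemma}

\subsection{Analysis}

\begin{lemma}\label{lem:plan2}
The plan $\Pi_2$ has slack $\eta$ and reach $3B^{1/d}$. In Step~6, every uncrowded $R$-cell with $R>B^2$ has at least $\phi R/4$ free points at its turn.
\end{lemma}
\begin{proof}
Under $\Pi_1$ a crowded $R$-cell has load at most $R$, of which more than $(1-\phi/2)R$ comes from its halves. So its own group has expected size at most $\phi R/2$. By Lemma~\ref{lem:crowded}, the expected number of vertices redirected from $R$-cells is at most $\beta^{-3}R/2$.

Fix a proper $R^*$-cell $c$. A cluster redirected from an $R$-cell can land inside $c$ only if $R\le R^*$, and it then does so with probability at most $\min\{1,2R^*/(R\beta^4)\}$. Passing from $\Pi_1$ to $\Pi_2$ thus raises the load of $c$ by at most
\[
\sum_{R\le R^*}\min\{\beta^{-3}R/2,\ \beta^{-7}R^*\}\le(1+4\log\beta)\,\beta^{-7}R^*\le\eta R^*/4 .
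\]
Here $R$ ranges over powers of two. We used the first term of the minimum for $R\le R^*/\beta^4$, and the second for the other $4\log\beta$ values. With Lemma~\ref{lem:load} this gives (P1). Condition (P2) holds since $\beta^8\ge32\kappa/\eta$.

A cell taken in the main branch always lies inside $c_{\sigma\beta^{12}}(v)$. As $d\ge2$, the reach is at most
\[
\beta^{24/d-6}+\beta^{22/d-5}+\beta^{12/d}\le3\beta^{12/d}.
\]

After Step~5, the load of each proper cell $c$ exceeds its load under $\Pi_1$ by at most $3\eta|c|/8$. Applying this to the halves of an uncrowded $R$-cell, we find at least $(\phi/2-3\eta/8)R\ge\phi R/4$ free points at its turn.
\end{proof}

The free points of a cell may be sparse overall, but they form a small number of long runs that are dense on average. As a result, short edges are stretched by only a constant factor.

\begin{lemma}\label{lem:short}
Let $u,v$ be $\Delta$ positions apart in the group of an $R$-cell $c$, where $1\le\Delta\le R/\beta^{64}$. Then $\Ex_\tau\|f(u)-f(v)\|=O(\Delta^{1/d})$.
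\end{lemma}
\begin{proof}
Let $p_0<\dots<p_{r-1}$ be the free points of $c$ at its turn, so that $r\ge R/(8\beta^6)$ by Lemma~\ref{lem:free}. Call a vertex \emph{tiny} if its class is at most $R/\beta^{32}$. Since $R\ge\beta^{64}$, all terminals and staying vertices are tiny. By Lemma~\ref{lem:cluster}(b) there are at most $R/(2\beta^8)\le r$ tiny vertices.

Every other vertex already placed in $c$ belongs to a cluster with class in $(R/\beta^{32},R]$. By Lemma~\ref{lem:cluster}(a) there are $O(k\log\beta)=O(\beta^{25})$ such clusters. Each of them was placed on cyclically consecutive free points of some cell, so it is covered by at most two intervals that now contain no free point.

Call the step from $p_i$ to $p_{i+1}$ \emph{bad} if $i=r-1$ or if it passes over one of these intervals. There are $O(\beta^{25})$ bad steps. The other steps pass only over tiny vertices, so their lengths $p_{i+1}-p_i$ sum to at most $2r$.

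Consider the $\Delta$ consecutive steps between $f(u)$ and $f(v)$, which start at a uniformly random index. The expected total length of those that are not bad is at most $2\Delta$. The probability that one of them is bad is $O(\beta^{25}\Delta/r)=O(\beta^{31}\Delta/R)$, and in that event we bound the distance by the diameter of $c$. By Lemma~\ref{lem:curve} and Jensen's inequality,
\[
\Ex_\tau\|f(u)-f(v)\|=O\Big(\Delta^{1/d}+\beta^{31}\frac{\Delta}{R}R^{1/d}\Big)
=O(\Delta^{1/d})\Big(1+\beta^{31}(\Delta/R)^{1-1/d}\Big).
\]
Finally, $(\Delta/R)^{1-1/d}\le\beta^{-32}$ because $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded} for $d\ge2$]
By Lemmas~\ref{lem:plan2}, \ref{lem:free} and~\ref{lem:outer}, the output is feasible, and the edges that are not inner cost $O(\beta^{12/d})\OPT$. To bound the inner edges, condition on the clusters and their orderings. There are three kinds of such edges.

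A cluster that is not large has at most $\kappa\beta^{16}$ vertices, so Lemma~\ref{lem:order} loses only a factor $O(\log\beta)$ on it. By Lemmas~\ref{lem:free} and~\ref{lem:shift}, the inner edges of these clusters cost $O(\beta^{6/d}\log\beta)\OPT=O(\beta^{12/d})\OPT$.

A large cluster $I$ that takes an $R$-cell has $|I|\le R$. Hence Lemma~\ref{lem:short} applies to its short edges. By Lemma~\ref{lem:twolevel}, all short edges together cost $O(\log n)\OPT$.

A large cluster always takes an $R$-cell with $R>B^2$, and this cell is crowded with probability at most $\eta+\phi\le2\phi$. By Lemmas~\ref{lem:free}, \ref{lem:shift} and~\ref{lem:plan2}, a long edge $uv$ has expected length
\[
O(\Delta_{uv}^{1/d})\big(\phi^{-1/d}+2\phi\,\eta^{-1/d}\big)=O(\beta^{5/d}\Delta_{uv}^{1/d}).
\]
By Lemma~\ref{lem:twolevel} the long edges cost $O(\beta^{5/d}\log\beta\sqrt{\log n})\OPT$. Moreover,
\[
\beta^{5/d}\log\beta\,\sqrt{\log n}\le\beta^{10/d}\log^2\beta+\log n=O(\beta^{12/d}+\log n).
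\]
Since $\beta^{12/d}=\Theta(k^{1/(2d)})$, the theorem follows.
\end{proof}

\subsection{Ordering a large cluster}\label{sec:order}

A cut of a set $U$ is \emph{$\theta$-balanced} if both sides have at least $\theta|U|$ vertices. Arora, Rao and Vazirani \cite{ARV} show that for every constant $\theta\in(0,1/2]$ there is a constant $\theta'>0$ with the following property. In an edge-weighted graph on $U$, one can find in polynomial time a $\theta'$-balanced cut whose weight is $O(\sqrt{\log|U|})$ times that of the lightest $\theta$-balanced cut. We apply this recursively, in the manner of Hansen \cite{Hansen}, but stop after $O(\log\beta)$ levels.

\begin{lemma}\label{lem:cut}
Every $U\subseteq V$ with $|U|\ge2$ has a $1/(4d)$-balanced cut of weight $O(\OPT(U)/|U|^{1/d})$ in $G[U]$.
\end{lemma}
\begin{proof}
Let $l_j$ and $r_j$ be the $\lceil|U|/(4d)\rceil$-th smallest and largest $j$-th coordinates of the points of $f^*(U)$, counted with multiplicity. The box $\prod_j[l_j,r_j]$ contains more than $|U|/2$ of these points. So some $j$ has $r_j-l_j+1>(|U|/2)^{1/d}\ge1$, and hence $r_j-l_j=\Omega(|U|^{1/d})$. The $r_j-l_j$ half-integer thresholds between $l_j$ and $r_j$ define $1/(4d)$-balanced cuts, whose weights sum to at most $\OPT(U)$.
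\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twolevel}]
Starting from $I$, split every set of size greater than $\max\{1,|I|/\beta^{64}\}$ by the algorithm of \cite{ARV} with $\theta=1/(4d)$. The recursion has depth $O(\log\beta)$. Order each final piece by Lemma~\ref{lem:order}, and concatenate the pieces so that every set of the recursion is contiguous.

The edges within a piece are the short ones, and both claims about them are immediate. Every other edge is long. It is separated when some set $U$ is split, and then $\Delta_{uv}\le|U|$. By Lemma~\ref{lem:cut}, the edges separated at $U$ contribute $O(\sqrt{\log n})\OPT(U)$ to the sum. The sets at one depth are disjoint, so each depth contributes $O(\sqrt{\log n})\OPT(I)$.
\end{proof}

\appendix
\section{Hardness}\label{sec:hard}

An instance of $3$-Partition consists of integers $\alpha_1,\dots,\alpha_{3r}\in(S/4,S/2)$ with sum $z=rS$. It is \emph{solvable} if the integers can be distributed among $r$ bins so that each bin has sum at most $S$. Deciding this is NP-hard even when the numbers are written in unary \cite{GJ}. Note that $3r\le z$.

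\begin{lemma}\label{lem:reduction}
There is a constant $C_0=C_0(d)$ for which the following holds. Given an instance of $3$-Partition with sum $z$, and integers $n=N^d$ and $k$ with $\min\{k,n-k\}\ge z^{C_0}$, one can construct in time polynomial in $n$ a bounded \dAPplus instance with these parameters such that $\OPT=O(z^3)$ in the solvable case, and $\OPT=\Omega(\Phi/z^2)$ otherwise. The same holds for unbounded \dAPplus with $k^{1/(2d)}$ in place of $\Phi$.
\end{lemma}
\begin{proof}
We give one construction for each term of $\Phi$. If $m>n/8$, then $\Phi=O(k^{1/(2d)})$ and we use the first. Otherwise we use the one that corresponds to the larger term. In both, $C_0$ is taken large enough for the holes to fit as described.

\medskip\noindent\textbf{The term $k^{1/(2d)}$:}
This is essentially the reduction of \cite{GS} for the unbounded problem. Let $L=\lfloor k^{1/d}\rfloor$, and let $o$ be a central point of $Q=\{0,\dots,L-1\}^d$. In $Q\setminus\{o\}$ choose $r$ \emph{holes}, each consisting of $S$ consecutive points on an axis-parallel line. Place them at mutual distance at least $\sqrt L$ and within distance $O(z\sqrt L)$ of $o$. Put terminals on all other points of $Q$, and put the remaining $k-L^d+z$ terminals outside $Q$. There is room for them since $m\ge z$.

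For each $i$, create a path on $\alpha_i$ non-terminals with edges of weight $1$. Join every path vertex to the terminal at $o$ by an edge of weight $1/\lceil\sqrt L\rceil$. The other $m-z$ non-terminals are isolated.

In the solvable case we place each path within one hole, at total cost $O(z^2)$. Otherwise, in any arrangement, some path meets two holes or some path vertex lies outside $Q$. Either event costs $\Omega(\sqrt L)$. This argument is also valid when the target is $\Z^d$.

\medskip\noindent\textbf{The term $k^{1/d}/m^{1/(d+1)}$:}
Let $M=\lfloor m^{d/(d+1)}\rfloor$. Then $zM\le m$ and $M^{1/d}\le N^{d/(d+1)}$. Among the points with first coordinate at most $N/4$, choose $r$ holes of $SM$ points each, with diameter $O(zM^{1/d})$ and mutual distance $\Omega(N/z)$. Among the points whose first coordinate is odd and greater than $N/2$, choose $m-zM$ points, called \emph{homes}. This is possible since $m\le n/8$. Put terminals on the $k$ remaining points.

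For each home $p$, create a \emph{tethered} vertex, joined by an edge of weight $1/m$ to the terminal at $p-(1,0,\dots,0)$. For each $i$, create a clique on $\alpha_iM$ non-terminals with edges of weight $W=1/\lceil M^{2+1/d}\rceil$.

In the solvable case we place each tethered vertex at its home and each clique within one hole. The cost is at most $1+(zM)^2W\cdot O(zM^{1/d})=O(z^3)$.

Now consider any arrangement in the unsolvable case. If at least $M/(2z)$ clique vertices occupy homes, then equally many tethered vertices lie in holes. Each of these is at distance $\Omega(N)$ from its terminal, so the cost is $\Omega(MN/(zm))$.

Suppose instead that fewer than $M/(2z)$ clique vertices occupy homes. Assume that each clique has fewer than $M/z$ vertices outside some single hole, and assign it to that hole. The cliques assigned to any one hole satisfy
\[
\sum_i\alpha_iM<SM+3rM/z\le(S+1)M .
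\]
Hence $\sum_i\alpha_i\le S$, and the instance is solvable, a contradiction. So there is a clique that, for every hole, has at least $M/z$ vertices outside that hole. At least $M/2$ of its vertices lie in holes, and each of these has at least $M/(2z)$ neighbors in other holes. The cost is therefore
\[
\Omega\big(W\cdot(M^2/z)\cdot(N/z)\big)=\Omega\big(N/(z^2M^{1/d})\big).
\]
Since $N\ge k^{1/d}$, in both cases the cost is $\Omega(k^{1/d}/(z^2m^{1/(d+1)}))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $n=N^d$, take $m=\lfloor n^\gamma/2\rfloor$ if $\gamma\le1$, and $k=\lfloor n^{1/\gamma}/2\rfloor$ if $\gamma>1$. Then $m=\Theta(k^\gamma)$. Lemma~\ref{lem:reduction} gives a gap of $\Omega(\Phi/z^5)$. If $N$ is a sufficiently large constant power of $z$, the reduction is polynomial and the gap exceeds $\Phi/k^\eps$.

Since $3$-SAT reduces to unary $3$-Partition in polynomial time, ETH implies that for some $\delta>0$ the latter cannot be solved in time $2^{O(z^\delta)}$. Take $N=2^{\lceil z^\delta\rceil}$, with $z$ large. Time polynomial in $n$ is then $2^{O(z^\delta)}$, while $z=O(\log^{1/\delta}k)$. Both remaining claims follow with any $C>5/\delta$.
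\end{proof}

\end{document}
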